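# The Saddlepoint Approximation to All Orders: Random Coding Asymptotics with Sharp Error Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a saddlepoint expansion of the exact error probability of i.i.d. random coding, and of the random-coding union (RCU) bound, for non-singular discrete memoryless channels. The error terms are uniform in the number of messages. If the log-likelihood ratios lie on a lattice, $K$ terms approximate the error probability with relative error $O(n^{-K})$, for every $K$. Otherwise an explicit arithmetic term enters the error, and it is shown to be unavoidable. For almost every channel, the limiting accuracy of the expansion is $n^{-(d-1)+o(1)}$ for the error probability and $n^{-(d-1)/2+o(1)}$ for the RCU bound, where $d=(|\mathcal X|-1)|\mathcal Y|$. For some channels the convergence is arbitrarily slow. Nevertheless, for every channel and input distribution with rational entries, the error probability can be computed to relative accuracy $\epsilon$ in time polynomial in $\log n$ and $\log(1/\epsilon)$.

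## I. Introduction

We study random coding over a discrete memoryless channel $W(y|x)$, with $M\ge2$ codewords of length $n$ whose symbols are drawn i.i.d. from $Q$. Its performance is usually described in one of three regimes:

1. a fixed rate, leading to error exponents [1];
2. a fixed error probability, leading to second-order rates [2], [3];
3. the intermediate range of moderate deviations [4].

Let $p_e(n,M)$ be the ensemble-average error probability under maximum-likelihood decoding with uniform tie-breaking. It is at most the RCU bound of Polyanskiy *et al.* [3],

$$\mathrm{rcu}(n,M)=\mathbb E\Big[\min\big\{1,(M-1)\,\mathbb P[W^n(\boldsymbol Y|\overline{\boldsymbol X})\ge W^n(\boldsymbol Y|\boldsymbol X)\mid \boldsymbol X,\boldsymbol Y]\big\}\Big],\tag{1}$$

where $\overline{\boldsymbol X}$ is an independent codeword.

Scarlett, Martinez and Guillén i Fàbregas [5], [6] bounded (1) by $1+o(1)$ times a single-letter saddlepoint expression. Their bound covers all three regimes and recovers the prefactor of Altuğ and Wagner [7]. For fixed rates, Honda [8], [9] determined $p_e$ to within $1+o(1)$, completing work of Dobrushin [10] and Gallager [11]. Approximations by complex integration were developed in [12]–[14], and the leading non-oscillating term below has the form found in [13], [14]. Error bounds for the saddlepoint approximation of a single i.i.d. sum, with applications to coding bounds, appear in [15].

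To our knowledge, the speed at which such approximations converge to $p_e$ or $\mathrm{rcu}$ has not been determined. Theorem 1 gives expansions of arbitrary order, with error terms uniform in $M$. Theorem 2 shows that the arithmetic error term for $p_e$ is sharp, so that the expansion holds to all orders exactly for lattice channels. Theorem 3 shows that arbitrary accuracy remains available at polylogarithmic cost.

Diophantine obstructions to Edgeworth expansions are known for sums of discrete variables [16], [17]. The new phenomenon here is a cancellation: under maximum-likelihood decoding, the irregularities of the pairwise error probability affect $p_e$ only through their square.

## II. Preliminary Definitions and Results

We delete inputs and outputs of probability zero. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ for $f=\Theta(g)$. Implied constants, and the positive constants $c,C$, may depend on $(Q,W)$ and on fixed parameters, but never on $n$ or $M$.

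*1) Tilted Distributions and the $E_0$ Function:* Define

$$Z_y(z)=\sum_{x:W(y|x)>0}Q(x)W(y|x)^z,\qquad \kappa_y=\log Z_y,\qquad \widetilde P_\sigma(x|y)=\frac{Q(x)W(y|x)^\sigma}{Z_y(\sigma)}.\tag{2}$$

Each $\kappa_y$ is analytic near the positive real axis. For a vector $v$ indexed by $\mathcal Y$, let $\kappa_v=\sum_yv_y\kappa_y$ and $J_v(\sigma)=\sigma\kappa_v'(\sigma)-\kappa_v(\sigma)$. Thus $J_v(\sigma)$ is the $v$-average of the divergence of $\widetilde P_\sigma(\cdot|y)$ from $Q$.

With $\sigma=1/(1+\rho)$, Gallager's function and the tilted output distribution are

$$E_0(\rho)=-\log\sum_ye^{(1+\rho)\kappa_y(\sigma)},\qquad q_\rho(y)=e^{(1+\rho)\kappa_y(\sigma)+E_0(\rho)}.\tag{3}$$

Differentiation gives, for real $\rho>-1$,

$$E_0'(\rho)=J_{q_\rho}(\sigma),\qquad E_0''(\rho)\le-\sigma^3\kappa''_{q_\rho}(\sigma).\tag{4}$$

The mutual information is $I=E_0'(0)$. We set $m=M-1$ and

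$$R=\frac1n\log\frac m{\sqrt n},\qquad \hat\rho=\operatorname*{arg\,max}_{\rho\in[1/n,\,1-1/n]}\{E_0(\rho)-\rho R\},\qquad s=\frac1{1+\hat\rho},\qquad \mathcal E_n=e^{-n(E_0(\hat\rho)-\hat\rho R)}.\tag{5}$$

*2) Lattice vs. Non-Lattice Case:* Let $\mathcal L$ be the list of log-likelihood ratios $\lambda_{xx'y}=\log\frac{W(y|x)}{W(y|x')}$ over triples with $W(y|x)W(y|x')>0$. The pair $(Q,W)$ is *non-singular* if some $\lambda\in\mathcal L$ is nonzero [7]. In that case $\kappa_v''$ and $J_v$ are positive for positive $v$, and $E_0$ is strictly concave.

A non-singular pair is *lattice* if $\mathcal L$ generates a group $h\mathbb Z$ with $h>0$. Otherwise it is *non-lattice*, and we set $h=0$. Let

$$\psi(z)=\frac h{1-e^{-hz}}\quad(h>0),\qquad\psi(z)=\frac1z\quad(h=0).\tag{6}$$

For each $y$, fix a finite value $a_y$ of $\log W(y|\cdot)$, and let $a(\boldsymbol y)=\sum_ia_{y_i}$.

With $\omega_0=\pi/\max_{\mathcal L}|\lambda|$, define

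$$D(\omega)=\sum_{\lambda\in\mathcal L}\sin^2\frac{\omega\lambda}2,\qquad \Delta_j(x)=\sqrt x\int_{\omega_0}^\infty e^{-xD(\omega)}\frac{d\omega}{\omega^j},\qquad\Delta=\Delta_2.\tag{7}$$

The function $D$ enters through the identity

$$\frac{|Z_y(\sigma+i\omega)|^2}{Z_y(\sigma)^2}=1-2\sum_{x,x'}\widetilde P_\sigma(x|y)\widetilde P_\sigma(x'|y)\sin^2\frac{\omega\lambda_{xx'y}}2.\tag{8}$$

We have $D(\omega)\asymp\omega^2$ on $[0,\omega_0]$, and also on $[0,\pi/h]$ if $h>0$. Keeping one nonzero $\lambda$ in (7) gives, uniformly in $u$,

$$\sqrt x\int_u^{u+1}e^{-xD(\omega)}d\omega\lesssim1.\tag{9}$$

If $h=0$, then $D>0$ on $(0,\infty)$, and (9) implies that $\Delta(x)\to0$ as $x\to\infty$.

*3) A Tail Representation:* Given $\boldsymbol y$, let $S=\log W^n(\boldsymbol y|\overline{\boldsymbol X})\in[-\infty,\infty)$ and $F(t)=\mathbb P[S>t]$. Their dependence on $\boldsymbol y$ is kept implicit.

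**Lemma 1.** *Let $\gamma$ be bounded and measurable, let $g(f)=\int_0^f\gamma$, and let $U$ be independent and uniform on $[0,1]$. Then*

$$\sum_{\boldsymbol y}\mathbb E\Big[e^S\gamma\big((1-U)F(S)+UF(S-)\big)\Big]=\sum_{\boldsymbol y}\int_{\mathbb R}e^tg(F(t))\,dt.\tag{10}$$

*For $\gamma(f)=1-(1-f)^m$, both sides equal $p_e(n,M)$.*

*Proof.* A finite atom $t$ of $S$ contributes $e^t[g(F(t-))-g(F(t))]$ to the left side. Write $e^t=\int_{-\infty}^te^udu$. The sum over atoms $t>u$ telescopes to $g(F(u))$, which gives (10).

For the last claim, break ties with independent uniform labels, as in [18]. Given the sent codeword, its label and the output, each competitor wins independently, with probability equal to the argument of $\gamma$ in (10). The factor $e^S$ converts $Q^n$ into the joint law of input and output. ∎

We write $\mathrm{rcu}^\circ$ for the value of (10) when $\gamma(f)=\min\{1,mf\}$. In the same notation,

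$$\mathrm{rcu}(n,M)=\sum_{\boldsymbol y}\mathbb E\big[e^S\min\{1,mF(S-)\}\big].\tag{11}$$

For singular pairs, $\sum_{\boldsymbol y}\int e^tF^{1+\rho}dt=e^{-nE_0(\rho)}$, so Mellin inversion turns (10) into an exact single-letter integral. Only the non-singular case needs an approximation.

## III. Main Results

Fix an integer $K\ge1$ and $\tau\in(0,\frac12)$, and let $T=n^\tau$. Let $\Theta=\{0\}$ if $h=0$, and $\Theta=\frac{2\pi}h\mathbb Z\cap[-T,T]$ if $h>0$. For $\theta\in\Theta$ and complex $\rho$, define

$$\alpha=1+\rho,\qquad z=\frac{1+i\theta}\alpha,\qquad G_y=e^{\alpha\kappa_y(z)-i\theta a_y},\qquad G=\sum_yG_y,\qquad q=\Big(\frac{G_y}G\Big)_{y},\tag{12}$$

$$B(\rho,\theta)=\alpha^{-1/2}\,\psi(z)^{\alpha}\,\big(2\pi\kappa_q''(z)\big)^{-\rho/2},\tag{13}$$

using principal branches. For $\theta=0$ we have $G=e^{-E_0(\rho)}$. We integrate upwards over

$$\mathcal C_\theta=\Big\{\rho=\hat\rho+i\omega:\ |\theta-s\omega|\le\delta,\ \ |G|^n\ge n^{-\log n}e^{-nE_0(\hat\rho)}\Big\},\tag{14}$$

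where $\delta>0$ is a sufficiently small constant. The approximation has the form

$$\mathcal I_K[k]=\sum_{\theta\in\Theta}\frac1{2\pi i}\int_{\mathcal C_\theta}k(\rho)\,e^{n\rho R}\,G^n\,B(\rho,\theta)\sum_{j=0}^{K-1}\frac{b_j(\rho,\theta)}{n^j}\,d\rho.\tag{15}$$

Here $b_0=1$. Each $b_j$ is a polynomial in $\alpha$ and $1/\alpha$ whose coefficients are analytic functions of $(z,q)$, independent of $n$. These polynomials are constructed in the proof of Lemma 3.

The two kernels are

$$k_e(\rho)=\frac{\Gamma(1-\rho)}{\rho(1+\rho)\psi(1)},\qquad k_u(\rho)=\frac1{\rho(1-\rho)}\times\begin{cases}1/(1+\rho)&h=0,\\ 1/\psi(s)&h>0.\end{cases}\tag{16}$$

We set $\widehat p_K=\mathcal I_K[k_e]$ and $\widehat{\mathrm{rcu}}_K=\mathcal I_K[k_u]$ when $R\le I+1$, and set both to $1$ otherwise.

**Theorem 1.** *Let $(Q,W)$ be non-singular. The following hold as $n\to\infty$, uniformly over all $M\ge2$. In the lattice case,*

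$$p_e=\widehat p_K\big(1+O(n^{-K})\big),\tag{17}$$

$$\mathrm{rcu}=\widehat{\mathrm{rcu}}_K\big(1+O(n^{-\tau}+n^{-K(1-2\tau)})\big).\tag{18}$$

*In the non-lattice case, for some $c>0$,*

$$p_e=\widehat p_K\big(1+O(n^{-K}+\Delta(cn))\big),\tag{19}$$

$$\mathrm{rcu}=\widehat{\mathrm{rcu}}_K\big(1+O(n^{-K}+\sqrt{\Delta(cn)})\big).\tag{20}$$

*Proof.* See Section IV. ∎

For $K=1$, the $\theta=0$ term has a closed form of Lugannani–Rice type [19]. This term is the whole approximation when $h=0$. Let $f(\rho)=k(\rho)B(\rho,0)$, $r_0=\lim_{\rho\to0}\rho f(\rho)$ and $r_1=\lim_{\rho\to1}(1-\rho)f(\rho)$. Let $\rho^*$ maximize $E_0(\rho)-\rho R$ on $[-\frac12,\frac32]$, with maximum $E^*$, and put

$$w_0=\operatorname{sgn}(\rho^*)\sqrt{2nE^*},\qquad w_1=\operatorname{sgn}(1-\rho^*)\sqrt{2n(E^*-E_0(1)+R)}.$$

Theorem 1 with $K=1$ remains true when the $\theta=0$ term is replaced by

$$r_0\mathsf Q(w_0)+r_1e^{-n(E_0(1)-R)}\mathsf Q(w_1)+\frac{e^{-nE^*}}{\sqrt{2\pi}}\bigg(\frac{f(\rho^*)}{\sqrt{-nE_0''(\rho^*)}}-\frac{r_0}{w_0}-\frac{r_1}{w_1}\bigg).\tag{21}$$

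Here $\mathsf Q$ is the Gaussian tail function, and the singularities at $\rho^*=0,1$ are removable. If $\rho^*=-\frac12$, (21) is to be read as $r_0$. If $\rho^*=\frac32$, it is to be read as $r_1e^{-n(E_0(1)-R)}$.

The next result shows that the arithmetic terms in (19) and (20) cannot be dropped.

**Theorem 2.**

*(a) Let $(Q,W)$ be non-lattice, and let $r$ be the rank of the group generated by $\mathcal L$. Then $\Delta(x)\gtrsim x^{-(r-1)}$ for $x\ge1$, and for every $K$,*

$$\frac{p_e(n,2)}{\widehat p_K(n,2)}-1\ge c\,\Delta(4n)-O(n^{-K}).\tag{22}$$

*(b) For every positive sequence $\epsilon_n\to0$, there is a non-lattice pair with binary input and output for which the left side of (22) exceeds $\epsilon_n$ infinitely often.*

*(c) Let $|\mathcal X|,|\mathcal Y|\ge2$, $d=(|\mathcal X|-1)|\mathcal Y|$ and $K\ge d$. For Lebesgue-almost every $W$, we have $\Delta(x)=x^{-(d-1)+o(1)}$. For such $W$, every $Q$ of full support and every $\delta_0>0$, we have, uniformly over $M$ with $R\le I-\delta_0$,*

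$$\frac{p_e}{\widehat p_K}-1=n^{-(d-1)+o(1)},\qquad\frac{\mathrm{rcu}}{\widehat{\mathrm{rcu}}_K}-1=n^{-(d-1)/2+o(1)}.\tag{23}$$

*Proof.* See Section V. ∎

Thus the worst relative error of $\widehat p_K$ over $M$ lies between constant multiples of $\Delta(4n)$ and $\Delta(cn)$, up to $O(n^{-K})$. In particular, (17) holds for all $K$ if and only if the pair is lattice. This limits the series, but not the efficient computation of $p_e$.

**Theorem 3.** *Fix any pair $(Q,W)$ with rational entries, singular or not. Let $M=1+\mu2^{\nu}$, where the integers $n,\mu\ge1$ and $\nu\ge0$ are given in binary. A deterministic algorithm computes $\log p_e(n,M)$ to within $2^{-b}$ in time polynomial in $b$ and the input length.*

*Proof.* See Section VI. ∎

Since $p_e$ is non-decreasing in $m$ and $p_e/m$ is non-increasing, rounding $m$ to $b$ significant bits changes $\log p_e$ by $O(2^{-b})$. The format of $M$ is therefore no restriction. The degree of the polynomial depends on the alphabet sizes.

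We do not claim that (18) is sharp, or that Theorem 3 extends to $\mathrm{rcu}$.

### A. Examples

- The binary symmetric channel and the Z-channel are lattice. Hence $\widehat p_1$ has relative error $O(1/n)$ at all rates, and each further term gains a factor $1/n$.
- For almost every binary asymmetric channel, $d=2$. The closed form (21) has relative error at most $n^{-1+o(1)}$ for $p_e$ and $n^{-1/2+o(1)}$ for $\mathrm{rcu}$. Further terms do not improve these exponents.
- For almost every channel with $d\ge4$, (21) has relative error $O(1/n)$ for both quantities at all rates.

## IV. Proof of Theorem 1

We have $1-p_e=M^{-1}\sum_{\boldsymbol y}\mathbb E\max_jW^n(\boldsymbol y|\boldsymbol X_j)$. Bounding the maximum by the $\ell^{1/(1+\rho)}$ norm and applying Jensen's inequality gives Arimoto's bound $1-p_e\le M^\rho e^{-nE_0(\rho)}$ for $\rho\in(-1,0)$. With $\rho$ near $0$, this settles the case $R>I+1$. We may therefore assume that $R$ is bounded.

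Put $A=2K+1$, $\alpha_0=1+\hat\rho$ and $\eta=n^{-1/2}\log n$. We call a quantity *negligible* if it is $O(n^{-A}\mathcal E_n)$.

### A. Localization

Let $v$ be the type of $\boldsymbol y$, and let $\mathcal T=\{\boldsymbol y:\|v-q_{\hat\rho}\|_\infty\le\eta\}$. Write $t(\sigma)=n\kappa_v'(\sigma)$. For $\boldsymbol y\in\mathcal T$ this map is strictly increasing, and we use $t$ and $\sigma$ interchangeably.

The *window* is the set $|\sigma-s|\le2\eta$, and the *inner window* is $|\sigma-s|\le\eta$. Let $\chi\in[0,1]$ be a fixed smooth function of $(\sigma-s)/\eta$, supported in the window and equal to $1$ on the inner window.

For $0<\lambda\le\frac14$ and every $\boldsymbol y$, the Chernoff bound with parameter $s\pm\lambda$ gives

$$e^tF(t-)^{\alpha_0}\le e^{-nE_0(\hat\rho)}q_{\hat\rho}^n(\boldsymbol y)\exp\big(\alpha_0(Cn\lambda^2-\lambda|t-t(s)|)\big).\tag{24}$$

Every $\gamma$ that we use satisfies $\gamma(f)\le(mf)^{\hat\rho}$. Hence an interval $[t,t+1)$ contributes at most $e^{t+1}m^{\hat\rho}F(t-)^{\alpha_0}$ to either side of (10), or to (11).

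For $\boldsymbol y\notin\mathcal T$, take $\lambda=n^{-1/2}$ and use Hoeffding's bound $q_{\hat\rho}^n(\mathcal T^c)\lesssim e^{-2\log^2n}$. For $\boldsymbol y\in\mathcal T$ and $t$ outside the inner window, or within $O(1)$ of its ends, take $\lambda$ to be a small multiple of $\eta$. Both contributions are then negligible.

### B. The Pairwise Tail

From now on $\boldsymbol y\in\mathcal T$, and $t$ is within $O(1)$ of the window. The series in the next lemma is that of Bahadur and Rao [20].

**Lemma 2.** *There are analytic functions $\beta_j(v,\sigma)$, with $\beta_0=\psi(\sigma)/\sqrt{2\pi\kappa_v''(\sigma)}$, such that*

$$\widetilde F(t)=n^{-1/2}e^{-nJ_v(\sigma)}\beta(v,\sigma),\qquad\beta=\sum_{j<A}\beta_jn^{-j},\tag{25}$$

*has the following properties. If $h>0$ and $t\in a(\boldsymbol y)+h\mathbb Z$, then*

$$F(t-)=\widetilde F(t)\big(1+O(n^{-A})\big),\qquad\mathbb P[S=t]=\frac{h\widetilde F(t)}{\psi(s)}\big(1+O(\eta)\big).\tag{26}$$

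*Let $h=0$ and $j\in\{2,3\}$. If $w$ vanishes outside $[t,t+1]$ and $w^{(j-2)}$ has total variation at most $1$ on $\mathbb R$, then*

$$\Big|\int w\,(F-\widetilde F)\Big|\lesssim\big(\Delta_j(cn)+n^{-A}\big)\widetilde F(t).\tag{27}$$

*Moreover, if $h=0$ and $\varepsilon=\Delta(cn)+n^{-A}$, then*

$$F(t),\,F(t-)=\widetilde F(t)\big(1+O(\sqrt\varepsilon)\big).\tag{28}$$

*Proof.* The entries of $v$ are bounded below, so (8) gives

$$\big|\mathbb E[e^{(\sigma+i\omega)S}]\big|\le e^{n\kappa_v(\sigma)-cnD(\omega)}.\tag{29}$$

Let $\omega_1=\pi/h$ if $h>0$, and $\omega_1=\omega_0$ otherwise. Consider

$$\frac1{2\pi i}\int_{\sigma-i\omega_1}^{\sigma+i\omega_1}\mathbb E[e^{zS}]e^{-zt}\psi(z)\,dz.\tag{30}$$

By (29), the integrand is $O(e^{-nJ_v(\sigma)-cn\omega^2})$. Laplace's method therefore expands (30) as $\widetilde F(t)(1+O(n^{-A}))$, uniformly in $(v,\sigma)$. The $\beta_j$ are polynomials in $(\kappa_v'')^{-1/2}$ and the derivatives of $\kappa_v$ and $\psi$. Since $dt/d\sigma=n\kappa_v''$ and $J_v'=\sigma\kappa_v''$, derivatives in $t$ satisfy

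$$(\log\widetilde F)'=-\sigma+O(1/n),\qquad(\log\widetilde F)^{(l)}=O(n^{1-l})\quad(l\ge2).\tag{31}$$

If $h>0$, then (30) equals $\mathbb P[S\ge t]$ at lattice points. Subtracting the value at $t+h$ and using (31) gives (26).

If $h=0$, let $\widehat w(z)=\int w(u)e^{-zu}du$. On $\operatorname{Re}z=\sigma$ we have $|\widehat w(z)|\le e^{-\sigma t}|z|^{1-j}$, and Parseval's identity gives

$$\int wF=\frac1{2\pi i}\int_{\operatorname{Re}z=\sigma}\mathbb E[e^{zS}]\,\widehat w(z)\frac{dz}z.$$

By (29), the range $|\operatorname{Im}z|>\omega_0$ contributes $O(\Delta_j(cn)\widetilde F(t))$. The remaining range contributes the integral of $w(u)$ against (30) with $u$ in place of $t$, on a segment at distance $O(1/n)$ from the saddlepoint of $u$. Moving the segment to that saddlepoint has exponentially small relative cost, again by (29). This proves (27).

Finally, apply (27) with $j=2$ to the indicators of $[t-\sqrt\varepsilon,t]$ and $[t,t+\sqrt\varepsilon]$. Monotonicity of $F$ and (31) give (28). ∎

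In both cases $F\asymp\widetilde F\le e^{-cn}$ on the window. Since $e^{-nJ_v(\sigma)}$ is the optimal Chernoff bound, $\widetilde F$ also satisfies (24).

We next show that

$$\mathrm{rcu}\ge p_e\gtrsim n^{-1/2}\mathcal E_n.\tag{32}$$

Under $q_{\hat\rho}^n$, we have $v-q_{\hat\rho}=O(n^{-1/2})$ with probability at least $\frac12$. For such $v$, (4) and $J_v'\asymp1$ give a point $\sigma=s+O(n^{-1/2})$ with $J_v(\sigma)=E_0'(\hat\rho)$. On the unit interval starting at $t(\sigma)$, the integrand on the right of (10) has order

$$n^{-1/2}\mathcal E_n\,q_{\hat\rho}^n(\boldsymbol y)\min\{e^{-\hat\rho u},e^{(1-\hat\rho)u}\},\qquad u=n(R-E_0'(\hat\rho)).$$

By (5), either $u=0$, or $0<u\lesssim n$ and $\hat\rho=1/n$, or $0<-u\lesssim n$ and $\hat\rho=1-1/n$. The minimum is bounded below in each case, which proves (32).

### C. Reduction to a Smooth Integral

Define

$$g_e(f)=\frac1{\psi(1)}\int_0^f(1-e^{-mu})\,du,\qquad g_u(f)=\begin{cases}\int_0^f\min\{1,mu\}\,du&h=0,\\ f\min\{1,mf\}/\psi(s)&h>0,\end{cases}$$

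$$\widetilde P[g]=\sum_{\theta\in\Theta}\sum_{\boldsymbol y\in\mathcal T}\int\chi\,e^tg(\widetilde F(t))\,e^{i\theta(t-a(\boldsymbol y))}dt.\tag{33}$$

We first prove (17)–(20) with $\widetilde P[g_e]$ and $\widetilde P[g_u]$ as the approximations. For $f\le e^{-cn}$, concavity gives $1-(1-f)^m=(1-e^{-mf})(1+O(e^{-cn}))$, uniformly in $m$. We may therefore use $\gamma(f)=1-e^{-mf}$ for $p_e$.

*1) Non-Lattice Case:* Let $g$ be $g_e$ or $g_u$. Then $\gamma=g'$ is concave and non-decreasing with $\gamma(0)=0$, so $0\le f\gamma'(f)\le\gamma(f)\le2g(f)/f$. By convexity of $g$ and (28),

$$g(F)=g(\widetilde F)+\gamma(\widetilde F)(F-\widetilde F)+\mathcal B,\qquad0\le\mathcal B\lesssim\varepsilon\,g(\widetilde F).\tag{34}$$

The restriction of $\chi e^t\gamma(\widetilde F)$ to a unit interval has total variation $O(e^t\gamma(\widetilde F))$, by (31). Thus (27) bounds the integral of the linear term over that interval by $O(\varepsilon e^tg(\widetilde F))$. This is the cancellation: pointwise, that term is only known to be of relative size $\sqrt\varepsilon$.

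Summing over intervals and over $\boldsymbol y$, and using (32), we find that $\widetilde P[g_e]$ and $\widetilde P[g_u]$ approximate $p_e$ and $\mathrm{rcu}^\circ$ with relative error $O(\Delta(cn)+n^{-K})$. Comparing (11) with the left side of (10), and using (28), gives $\mathrm{rcu}=\mathrm{rcu}^\circ(1+O(\sqrt\varepsilon))$.

*2) Lattice Case:* For each lattice point $t$, $F$ equals $F(t-)$ on $[t-h,t)$, and $\int_{t-h}^te^udu=he^t/\psi(1)$. By (10), (11) and (26), both $p_e$ and $\mathrm{rcu}$ equal

$$\sum_{\boldsymbol y\in\mathcal T}h\sum_{t\in a(\boldsymbol y)+h\mathbb Z}\Phi(t),\qquad\Phi=\chi e^tg(\widetilde F),$$

up to negligible terms and relative errors $O(n^{-A})$ and $O(\eta)$ respectively. Poisson summation gives (33), with $\theta$ ranging over all of $\frac{2\pi}h\mathbb Z$.

For $g_e$ we have $|(f\partial_f)^lg_e|\lesssim g_e$ for every $l$. Hence $|\Phi^{(l)}|\lesssim e^tg_e(\widetilde F)$ by (31), and the terms with $|\theta|>T$ have relative size $O(T^{1-l})$ for every $l$.

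For $g_u$, the derivative $\Phi'$ has at most one jump. Its total variation is at most a constant times the integral of $e^tg_u(\widetilde F)$ over the window. The terms with $|\theta|>T$ therefore have relative size $O(1/T)$. Since $\eta=o(1/T)$, this completes the reduction.

### D. Evaluation of the Mellin Transform

For $(g,k)=(g_e,k_e)$ or $(g_u,k_u)$, direct integration gives $\int_0^\infty g(f)f^{-2-\rho}df=m^\rho k(\rho)$ when $0<\operatorname{Re}\rho<1$. Mellin inversion yields

$$\widetilde P[g]=\sum_{\theta\in\Theta}\frac1{2\pi i}\int_{\operatorname{Re}\rho=\hat\rho}k(\rho)m^\rho H(\rho,\theta)\,d\rho,\qquad H=\sum_{\boldsymbol y\in\mathcal T}e^{-i\theta a(\boldsymbol y)}\int\chi\,e^{(1+i\theta)t}\widetilde F^\alpha dt.\tag{35}$$

Write $\rho=\hat\rho+i\omega$ and $\xi=\theta-s\omega$. Then $\alpha(z-s)=i\xi$ and $\operatorname{Re}[\alpha(z-s)^2]=-\alpha_0|z-s|^2$. For $|\xi|\le\delta$, Taylor expansion at $s$ gives

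$$\operatorname{Re}[\alpha\kappa_y(z)]=\alpha_0\kappa_y(s)-\tfrac12\alpha_0\kappa_y''(s)|z-s|^2+O(\delta|z-s|^2).$$

Either $\kappa_y$ is affine and there is no remainder, or $\kappa_y''(s)\ge c$. For small $\delta$, it follows that

$$|G_y|\le e^{-E_0(\hat\rho)}q_{\hat\rho}(y),\qquad|G|\le e^{-E_0(\hat\rho)-c|z-s|^2}.\tag{36}$$

We also take $\delta\le\pi/h$ if $h>0$. On $\mathcal C_\theta$ we then have

$$|z-s|\lesssim\eta,\qquad\|q-q_{\hat\rho}\|_\infty\lesssim\eta,\qquad|B|\asymp|\alpha|^{-1/2}.\tag{37}$$

The first bound follows from (14) and (36). For the second, the numbers $G_ye^{E_0(\hat\rho)}/q_{\hat\rho}(y)$ lie in the unit disc, and their mean under $q_{\hat\rho}$ has modulus at least $1-\eta^2$. Their variance is therefore at most $2\eta^2$. The third bound follows from the first two, since $|\alpha|\eta\lesssim T\eta\to0$.

**Lemma 3.** *For sufficiently large fixed $K'$, uniformly over $\operatorname{Re}\rho=\hat\rho$ and $\theta\in\Theta$,*

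$$H(\rho,\theta)=\mathbb 1\{\rho\in\mathcal C_\theta\}\,n^{-\rho/2}G^nB\sum_{j<K'}\frac{b_j}{n^j}+O\big(n^{-A-2}e^{-nE_0(\hat\rho)}\big).\tag{38}$$

*The $b_j$ have the form stated after (15), and $|b_j|\lesssim|\alpha|^{2j}$ on $\mathcal C_\theta$. Those with $j<A$ do not depend on $A$.*

*Proof.* Let $\epsilon=(\frac12-\tau)/6$ and $\eta_1=n^{-1/2+\epsilon}$.

*Step 1: The range $|z-s|>\eta_1$.* Here $\rho\notin\mathcal C_\theta$ and $|\xi|>|\alpha|\eta_1$. The $t$-integral in (35) has phase $\Psi=\theta t+\omega\log\widetilde F$ and amplitude $\chi e^t\widetilde F^{\alpha_0}$. By (31),

$$\Psi'=\xi+O(|\omega|\eta)=\xi(1+o(1)),\qquad\Psi^{(l+1)}/\Psi'=O(\eta^l),\qquad(\chi e^t\widetilde F^{\alpha_0})^{(l)}=O(\eta^le^t\widetilde F^{\alpha_0}).$$

Each integration by parts gains a factor $O(\eta/|\xi|)=O(n^{-\epsilon}\log n)$. Repeating this and using (24) proves (38) in this range.

*Step 2: The $t$-integral for $|z-s|\le\eta_1$.* Now $|\alpha|\lesssim T$ and $\xi\to0$, so (36) applies. In the variable $\sigma$, the exponent is

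$$(1+i\theta)t-n\alpha J_v(\sigma)=n\alpha\big[\kappa_v(\sigma)+(z-\sigma)\kappa_v'(\sigma)\big]=n\alpha\big[\kappa_v(z)-\tfrac12\kappa_v''(z)(\sigma-z)^2+\varrho(\sigma)\big],$$

where $\varrho(\sigma)=O(|\sigma-z|^3)$ is analytic. The integral equals $n^{1-\alpha/2}\beta_0(v,z)^\alpha\kappa_v''(z)\int\chi\,\mathcal G\,\mathcal R\,d\sigma$, where

$$\mathcal G=e^{n\alpha\kappa_v(z)-\frac12n\alpha\kappa_v''(z)(\sigma-z)^2},\qquad\mathcal R=\frac{\kappa_v''(\sigma)}{\kappa_v''(z)}\,e^{n\alpha\varrho(\sigma)}\Big(\frac{\beta(v,\sigma)}{\beta_0(v,z)}\Big)^{\alpha}.$$

Note that $|\beta_0(v,z)^\alpha|\asymp1$.

The function $\mathcal R$ is analytic and bounded on the disc $|\sigma-z|\le n^{-1/2+2\epsilon}$, because $nTn^{-3/2+6\epsilon}=1$. Its Taylor polynomial of degree $l$ at $z$ therefore has error $O(n^{-l\epsilon})$ on the window.

On the window, $n\alpha\varrho=o(1)$. Hence

$$\log|\mathcal G|=n\big[\kappa_v'(\sigma)-\alpha_0J_v(\sigma)\big]+o(1),$$

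and the bracket is below its maximum $\alpha_0\kappa_v(s)$ by an amount of order $(\sigma-s)^2$. Also $\operatorname{Re}[\alpha\kappa_v''(z)]=\alpha_0\kappa_v''(s)+o(1)>0$, so $|\mathcal G|$ is log-concave on $\mathbb R$. Its tails beyond the inner window are thus smaller than any power of $n$, relative to $e^{n\alpha_0\kappa_v(s)}=e^{-nE_0(\hat\rho)}q_{\hat\rho}^n(\boldsymbol y)$.

We may therefore replace $\mathcal R$ by a Taylor polynomial, drop $\chi$, and integrate over $\mathbb R$. Odd powers of $\sigma-z$ integrate to zero. The normalized moment of order $2l$ is $(2l-1)!!\,(n\alpha\kappa_v''(z))^{-l}$.

The coefficient of $(\sigma-z)^{2l}$ in $\mathcal R$ expands into terms of order $(n|\alpha|)^{a}|\alpha|^{a'}(|\alpha|/n)^{a''}$ with $3a+a'\le2l$. After integration, such a term is $O((|\alpha|/n)^j)$ with $j=l-a+a''\ge l/3$. Each power of $1/n$ thus receives finitely many contributions. Up to an error $O(n^{-A-2}e^{-nE_0(\hat\rho)}q_{\hat\rho}^n(\boldsymbol y))$, the $t$-integral equals

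$$n^{-\rho/2}e^{n\alpha\kappa_v(z)}\mathcal A(v),\qquad\mathcal A(v)=\frac{\psi(z)^\alpha}{\alpha^{1/2}(2\pi\kappa_v''(z))^{\rho/2}}\sum_{j<K'}\frac{c_j(v,z,\alpha)}{n^j}.\tag{39}$$

Here $c_0=1$, and $c_j$ is a polynomial in $\alpha$ and $1/\alpha$, of degree at most $j$ in $\alpha$, with coefficients analytic in $(v,z)$.

*Step 3: The sum over $\boldsymbol y$.* It remains to evaluate $\sum_{\boldsymbol y\in\mathcal T}\mathcal A(v)\prod_iG_{y_i}$. The function $\mathcal A$ is analytic and bounded for complex $v$ within $c/T$ of $q_{\hat\rho}$, and $T\eta$ decays polynomially. We may thus replace $\mathcal A$ by a Taylor polynomial of large fixed degree, centered at any point within $O(\eta)$ of $q_{\hat\rho}$. By (36) and Hoeffding's bound, we may then extend the sum to all $\boldsymbol y$.

If $\rho\notin\mathcal C_\theta$, center at $q_{\hat\rho}$. By the multinomial theorem, the sum is a combination of boundedly many terms $G^{n-l}G_{y_1}\cdots G_{y_l}$ with $l=O(1)$ and polynomially bounded coefficients. Since $|G|^n<n^{-\log n}e^{-nE_0(\hat\rho)}$, it is absorbed in the error of (38).

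If $\rho\in\mathcal C_\theta$, center at $q$, as (37) permits. For a multi-index $\boldsymbol l$,

$$\sum_{\boldsymbol y}(v-q)^{\boldsymbol l}\prod_iG_{y_i}=G^n\mu_{\boldsymbol l}(q,1/n),$$

where $\mu_{\boldsymbol l}$ is the central moment of the empirical distribution of $n$ samples from $q$. This is a polynomial identity, so it holds for complex $q$ with unit sum. The polynomial $\mu_{\boldsymbol l}$ is divisible by $n^{-\lceil|\boldsymbol l|/2\rceil}$, and each derivative of $\mathcal A$ raises the degree in $\alpha$ by at most one.

Collecting powers of $1/n$ and factoring out $B$ defines the $b_j$, and shows that $|b_j|\lesssim|\alpha|^{2j}$. The terms with $j\ge K'$ are absorbed in the error, since $T^2/n$ decays polynomially. Finally, $b_j$ involves only $\beta_0,\dots,\beta_j$. ∎

### E. Truncation of the Series

The integral of $|k|$ along $\operatorname{Re}\rho=\hat\rho$ is $O(\log n)$, and $|\Theta|\lesssim\sqrt n$. By (35) and Lemma 3, $\widetilde P[g]-\mathcal I_{K'}[k]$ is negligible. Let $p$ be the quantity being approximated. We must bound the terms with $j\ge K$ relative to $p$.

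For $\theta\ne0$, we have $|\alpha|\asymp|\theta|$ and $|z-s|=|\xi|/|\alpha|$ on $\mathcal C_\theta$. By (36), (37) and (32), the $j$-th term is at most a constant times

$$p\,n^{-j}|\theta|^{2j+1/2}\sup_{\mathcal C_\theta}|k|.$$

On $\mathcal C_\theta$ we have $|k_e|\lesssim e^{-|\theta|/2}$ and $|k_u|\lesssim\theta^{-2}$. The sum over $\theta\ne0$ is therefore $O(pn^{-j})$ for $k_e$, and $O(p(T^2/n)^j)$ for $k_u$.

For $\theta=0$, the $j$-th term is $n^{-j}\mathcal J[\Phi_j]$, where $\Phi_j=\rho(1-\rho)kBb_j$ is analytic near $[0,1]$ and

$$\mathcal J[\Phi]=\frac1{2\pi i}\int_{\mathcal C_0}\frac{\Phi(\rho)}{\rho(1-\rho)}e^{n(\rho R-E_0(\rho))}d\rho.$$

Since $|\Phi_j(\rho)-\Phi_j(\hat\rho)|\lesssim|\omega|\lesssim|\rho(1-\rho)|$, (36) and (32) give $\mathcal J[\Phi_j]=\Phi_j(\hat\rho)\mathcal J[1]+O(p)$.

We already know that $\sum_{j<K'}n^{-j}\mathcal J[\Phi_j]=O(p)$, because $\widetilde P[g]$ and the terms with $\theta\neq0$ are $O(p)$. As $\Phi_0\ge c$ on $[0,1]$, this forces $\mathcal J[1]=O(p)$. Hence $\mathcal J[\Phi_j]=O(p)$ for every $j$.

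We conclude that

$$\widetilde P[g]=\mathcal I_K[k]+O(pn^{-K}),\tag{40}$$

except that $(T^2/n)^K$ replaces $n^{-K}$ for $k_u$ in the lattice case. With Section IV-C, this proves Theorem 1. ∎

### F. Proof of (21)

We use Bleistein's substitution [21]. Extend $\mathcal C_0$ to a short vertical segment of fixed length, at negligible cost. Let $\varphi(\rho)=\rho R-E_0(\rho)$. By strict convexity, moving the segment from $\hat\rho$ to $\rho^*$ creates horizontal pieces of size $O(e^{-cn}\mathcal E_n)$.

If $\rho^*$ is an endpoint of $[-\frac12,\frac32]$, the shifted integral is also $O(e^{-cn}\mathcal E_n)$, and only the stated residue remains.

Otherwise, define $\zeta$ by $\zeta^2/2=\varphi(\rho)+E^*$, increasing along the real axis. This map is conformal near $[-\frac12,\frac32]$, and sends $0$ and $1$ to $\zeta_0=-w_0/\sqrt n$ and $\zeta_1=w_1/\sqrt n$. Write

$$f(\rho)\frac{d\rho}{d\zeta}=\frac{r_0}{\zeta-\zeta_0}+\frac{r_1}{\zeta_1-\zeta}+f_1(\zeta),$$

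where $f_1$ is analytic and uniformly bounded. After the contour is extended vertically, the two pole terms give the first two terms of (21). Laplace's method for $f_1$ gives the third, with error $O(n^{-3/2}e^{-nE^*})$. This is $O(p/n)$ by (32). ∎

## V. Proof of Theorem 2

### A. Proof of (a)

For $M=2$, Lemma 1 has $g(f)=f^2/2$. Since $\int e^{zt}F(t)dt=\mathbb E[e^{zS}]/z$, Plancherel's theorem gives

$$p_e(n,2)=\frac1{4\pi}\int_{\mathbb R}\Big(\sum_y|Z_y(\tfrac12+i\omega)|^2\Big)^n\frac{d\omega}{\frac14+\omega^2}.\tag{41}$$

By (8), the inner sum is at least $e^{-E_0(1)}(1-2D(\omega))$. Treating $D\le\frac14$ and $D>\frac14$ separately, its $n$-th power is at least $e^{-nE_0(1)}(e^{-4nD(\omega)}-e^{-n})$. The range $|\omega|>\omega_0$ therefore contributes at least

$$c\,n^{-1/2}e^{-nE_0(1)}\big(\Delta(4n)-O(e^{-n/2})\big).$$

The range $|\omega|\le\omega_0$ contributes an amount of order $n^{-1/2}e^{-nE_0(1)}$. By Plancherel's theorem this amount equals $\frac12\sum_{\boldsymbol y}\int e^tF_0(t)^2dt$, where $F_0$ is (30) with the segment placed at abscissa $\frac12$. Note that $s=\frac12+O(1/n)$. We split the sum into three parts.

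- For $\boldsymbol y\notin\mathcal T$, we have $\int e^tF_0^2\le\int e^tF^2$, so the total is negligible.
- For $\boldsymbol y\in\mathcal T$ and $t$ outside the inner window, shift the segment to $\frac12\pm\lambda$, with $\lambda$ a small multiple of $\eta$. Writing $u=|t-t(s)|$, (29) gives $e^{t/2}|F_0|\lesssim e^{n\kappa_v(1/2)}(e^{-\lambda u/2}+e^{-cn}/u)$. This part is also negligible.
- On the window, shifting the segment to $\sigma$ gives $F_0=\widetilde F(1+O(n^{-A}))$.

The central contribution is thus $\widetilde P[g_e](1+O(n^{-K}))$. By (40) it equals $\widehat p_K(1+O(n^{-K}))$, which proves (22).

For the bound on $\Delta$, note that $e^{-xD}$ is a constant times $\exp(\frac x2\sum_\lambda\cos\omega\lambda)$. It is therefore an absolutely convergent trigonometric series with non-negative coefficients. Let $k_\lambda\in\mathbb Z^r$ be the coordinates of $\lambda$ in a basis of the group. The constant coefficient is

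$$\frac1{(2\pi)^r}\int_{[-\pi,\pi]^r}\exp\Big(-x\sum_\lambda\sin^2\frac{\langle k_\lambda,\phi\rangle}2\Big)d\phi\gtrsim x^{-r/2}.$$

Integrating against $(1-|\omega|/V)_+$, whose Fourier transform is non-negative, gives $\int_0^Ve^{-xD}\gtrsim Vx^{-r/2}$. The range $[0,\omega_0]$ contributes $O(x^{-1/2})$. Taking $V=Cx^{(r-1)/2}$ with $C$ large, we obtain $\int_{\omega_0}^Ve^{-xD}\ge x^{-1/2}$. Hence $\Delta(x)\ge V^{-2}$. ∎

### B. Proof of (b)

Every $(\lambda_1,\lambda_2)\in(0,\infty)^2$ is the pair of positive log-likelihood ratios of a binary channel: take $W(0|1)=(e^{\lambda_2}-1)/(e^{\lambda_1+\lambda_2}-1)$ and $W(0|0)=e^{\lambda_1}W(0|1)$. Let $Q$ be uniform, and put $\epsilon_n'=\max\{\sqrt{\epsilon_n},n^{-1/2}\}$.

For fixed $n$, $\Delta(4n)$ is continuous in $(\lambda_1,\lambda_2)$. If $\lambda_1/\lambda_2$ is rational, then $D$ has a double zero beyond $\omega_0$, so $\liminf_n\Delta(4n)>0$. For each $n_0$, the set where $\Delta(4n)>\epsilon_n'$ for some $n\ge n_0$ is therefore open and dense.

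By Baire's theorem, the intersection of these sets contains a point with irrational ratio. Applying (22) to this channel proves the claim. ∎

### C. Proof of (c)

*1) Upper Bounds:* We use the following theorem of Kleinbock and Margulis [22]. Let $1,f_1,\dots,f_l$ be linearly independent real-analytic functions on a connected open set. Then at almost every point, and for every $\epsilon>0$,

$$\max_j\operatorname{dist}(pf_j,\mathbb Z)\gtrsim p^{-1/l-\epsilon}\qquad\text{for all integers }p\ge1.$$

Fix an input $x_0$. On the set of positive channels, let $\lambda_1,\dots,\lambda_d$ be the functions $\lambda_{xx_0y}$ with $x\ne x_0$. They are linearly independent, as one sees by sending a single entry $W(y|x)$ to zero. Apply the theorem to $f_j=\lambda_j/\lambda_d$, $j<d$, on each component of $\{\lambda_d\ne0\}$.

If $p$ is the integer nearest to $\omega|\lambda_d|/2\pi$, then $\operatorname{dist}(pf_j,\mathbb Z)\lesssim\sqrt{D(\omega)}$. Hence almost every $W$ is non-lattice and satisfies

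$$\sqrt{D(\omega)}\gtrsim\omega^{-1/(d-1)-\epsilon}\qquad(\omega\ge\omega_0).\tag{42}$$

Let $\Omega=\{\omega\ge0:xD(\omega)\le\log^2x\}$, which contains $0$. The function $\sqrt D$ is even and subadditive. By (42), the distance between two points of $\Omega$ is either less than $\omega_0$ or at least $V=x^{(d-1)/2-o(1)}$.

Thus $\Omega$ misses $[\omega_0,V)$. By (9), its part in $[lV,(l+1)V)$ contributes $O((lV)^{-j})$ to $\Delta_j(x)$. The complement of $\Omega$ contributes less than any power of $x$. Summing over $l\ge1$ gives

$$\Delta_j(x)\le x^{-j(d-1)/2+o(1)}\qquad(j=2,3).\tag{43}$$

Since $r\le d$, part (a) now gives $\Delta(x)=x^{-(d-1)+o(1)}$. Theorem 1 gives the upper bounds in (23).

*2) Lower Bounds:* For each $\boldsymbol y\in\mathcal T$, cut the part of the inner window where $m\widetilde F\le\frac12$ into unit intervals, starting from the left. Call these intervals *good*.

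The good intervals carry a fixed positive fraction of $\widetilde P[g]$, for both choices of $g$. Indeed, $R\le I-\delta_0$ implies $s\le1-c$. On the initial segment where $m\widetilde F>\frac12$, the integrand has order $e^t\widetilde F$, which grows exponentially by (31). The integral over this segment is at most a constant times its value at the right end. That value is either comparable to the mass of the first good interval, or negligible by Section IV-A.

Fix a good interval $\mathcal U=[t,t+1)$. The variable $S$ is an affine function of $d$ joint counts, with coefficients $\lambda_1,\dots,\lambda_d$. Call a count vector *central* if it is within $\sqrt n\log n$ of its mean under $\widetilde P_\sigma^n(\cdot|\boldsymbol y)$. By a change of measure and Hoeffding's bound, non-central vectors give $\mathcal U$ probability $O(\sqrt n\,e^{-2\log^2n}\widetilde F(t))$.

Fixing $d-1$ counts leaves $O(1)$ choices of the last one with $S\in\mathcal U$. The central vectors therefore produce at most

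$$N_0=O\big((\sqrt n\log n)^{d-1}\big)$$

atoms in $\mathcal U$. Up to the preceding error, $F$ is a step function on $\mathcal U$ with at most $N_0$ jumps.

On the other hand, $-\widetilde F'\asymp\widetilde F$. On a piece of length $l$, the squared $L^2$ distance of $\widetilde F$ from any constant is $\gtrsim l^3\widetilde F(t)^2$. The lengths sum to one, so

$$\int_{\mathcal U}(F-\widetilde F)^2\gtrsim N_0^{-2}\widetilde F(t)^2.$$

On $\mathcal U$, the remainder in (34) for $g_e$ satisfies $\mathcal B\gtrsim m(F-\widetilde F)^2$, and $g_e(\widetilde F)\asymp m\widetilde F^2$. Elsewhere $\mathcal B\ge0$. The total contribution of $\mathcal B$ is thus $\gtrsim N_0^{-2}p_e=n^{-(d-1)-o(1)}p_e$.

For the linear term of (34), split $\chi e^t\gamma(\widetilde F)$ with a smooth partition of unity on unit intervals. Each piece has second derivative $O(e^t\gamma(\widetilde F))$. By (27) with $j=3$, the total is $O((\Delta_3(cn)+n^{-A})p_e)$, which is of smaller order by (43). Together with (40) and $K\ge d$, this proves the first statement of (23).

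Finally, compare (11) with the left side of (10). Every atom contributes non-negatively to $\mathrm{rcu}-\mathrm{rcu}^\circ$. An atom $u$ in a good interval contributes $\frac12me^u\,\mathbb P[S=u]^2$.

By (28) and (31), the at most $N_0$ central atoms in $\mathcal U$ have total mass of order $\widetilde F(t)$. The Cauchy–Schwarz inequality, summed over good intervals, gives $\mathrm{rcu}-\mathrm{rcu}^\circ\gtrsim\mathrm{rcu}^\circ/N_0$. By Section IV-C and (40), $\mathrm{rcu}^\circ=\widehat{\mathrm{rcu}}_K(1+O(n^{-(d-1)+o(1)}))$. The second statement of (23) follows. ∎

## VI. Proof of Theorem 3

We use Barvinok's algorithm [23] in the form given in [24, Sec. 3]. In fixed dimension, the sum of a rational polynomial over the integer points of a rational polytope can be computed exactly. The time is polynomial in the degree and in the encoding lengths of the polynomial and the polytope.

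Let $L$ be the sum of $b$, the input length and a large constant, so that $L\ge\log n$. It suffices to reach relative error $O(e^{-L})$ in time $L^{O(1)}$. Since $1-p_e\le|\mathcal Y|^n/M$, we may assume that $\log M\le n\log|\mathcal Y|+L$.

### A. Reduction to a Sum over Types

Let $N$ range over joint count vectors indexed by the pairs with $W(y|x)>0$. Let $P(N)$ be the probability of $N$ under $Q^n\times W^n$. Let $\pi(N)$ be the probability that $(\overline{\boldsymbol X},\boldsymbol y)$ has counts $N$, for a fixed $\boldsymbol y$ with the output counts of $N$. We set $\pi(N)=0$ if $N$ has a negative entry.

Let $k$ range over integer vectors with $\sum_xk_{xy}=0$ for all $y$, and put $\ell(k)=\sum k_{xy}\log W(y|x)$. With $\gamma(f)=1-(1-f)^m$ and $w_u(t)=\mathbb 1\{t>0\}+u\mathbb 1\{t=0\}$, Lemma 1 gives

$$p_e=\sum_NP(N)\int_0^1\gamma\Big(\sum_kw_u(\ell(k))\,\pi(N+k)\Big)du.\tag{44}$$

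Inside $w_u$, replace $\ell$ by a rational linear form $\ell'$ whose coefficients are within $e^{-L}/n$ of those of $\ell$. This changes (44) by a factor $1+O(e^{-L})$. To see this, note that (10) also holds for the perturbed score $S'$, and $|S'-S|\le e^{-L}$. As $g$ is increasing, the right side of (10) changes by such a factor. Restoring the weights $e^S$ on the left costs another such factor.

If $n\le L^{10}$, then (44) has $L^{O(1)}$ terms, each with an elementary $u$-integral, and we evaluate it directly. Assume from now on that $n>L^{10}$.

### B. Tilting and Truncation

By concave maximization, find a rational $\rho\in[0,1]$ at which $\mathcal E=m^\rho e^{-nE_0(\rho)}$ is within a constant factor of its minimum. In this section $s=1/(1+\rho)$. Define $P^*(N)$ and $\pi^*(N)$ like $P$ and $\pi$, but using $P^*_{XY}(x,y)=q_\rho(y)\widetilde P_s(x|y)$ and $\widetilde P_s$ respectively. Put

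$$V(N)=\log m-\sum_{x,y}N_{xy}\big(s\log W(y|x)-\kappa_y(s)\big),\qquad f_u(N)=\sum_kw_u(\ell'(k))e^{-s\ell(k)}\pi^*(N+k)\le2.$$

After a change of measure, the perturbed sum (44), divided by $\mathcal E$, equals

$$\sum_NP^*(N)\int_0^1e^{-\rho V}\gamma\big(e^Vf_u(N)/m\big)\,du.\tag{45}$$

The integrand is at most $2\min\{e^{-\rho V},e^{(1-\rho)V}\}$.

We claim that (45) is at least $n^{-C}$. It suffices to check this for the exact minimizer $\rho$. Keep only $k=0$ and one $N$ within $O(1)$ of $nP^*_{XY}$. Then $P^*(N),\pi^*(N)\ge n^{-C}$ and $V=\log m-nE_0'(\rho)+O(1)$. Optimality of $\rho$ gives $e^{-\rho V}\min\{1,e^V\}\gtrsim1$, and the claim follows from $\gamma(f)\asymp\min\{1,mf\}$.

Absolute errors $O(e^{-L^2})$ in (45) are therefore harmless, and we restrict to

$$\|N-nP^*_{XY}\|_\infty\le L\sqrt n,\qquad\max\{\rho V,-(1-\rho)V\}\le L^2,\qquad u\ge e^{-L^2}.$$

On this set, $f_u(N)\ge u\pi^*(N)\ge e^{-CL^2}$. We further restrict $k$ to the polytope

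$$\|k\|_\infty\le L^2\sqrt n,\qquad0\le\ell'(k)\le L^4.$$

By Hoeffding's bound, this changes $f_u$ by $O(e^{-cL^4})$, a relative change of $O(e^{-L^3})$. The concave function $\gamma$ does not amplify relative errors. Here and below, irrational boundaries are replaced by nearby rational ones.

### C. The Inner Sum

On the remaining range, every entry of $N+k$ has order $n$ and lies within $O(L^2\sqrt n)$ of the corresponding entry of $nP^*_{XY}$. Extend factorials by the gamma function. Then $\log P^*(N)$, $\log\pi^*(N+k)$ and $s\ell(k)$ are $O(L^4)$. The gradient of $\log\pi^*(N+k)$ in $N$ is $O(L^2/\sqrt n)$.

The Taylor series of these logarithms at $(nP^*_{XY},0)$ converge geometrically on this range, and their coefficients can be computed from Stirling's series. Composing with the exponential series approximates $P^*(N)$ and $e^{-s\ell(k)}\pi^*(N+k)$ by rational polynomials. Any accuracy $\exp(-L^{O(1)})$ is reached with degree and encoding length $L^{O(1)}$.

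The polytope for $k$ does not depend on $N$. We sum each monomial in $k$ by Barvinok's algorithm, once over the polytope and once over its face $\ell'(k)=0$. This yields a polynomial in $(N,u)$ approximating the truncated $f_u(N)$ to any such accuracy.

### D. The Outer Sum

Partition the range of $(N,u)$ into $L^{O(1)}$ cells, using

- boxes of side $\sqrt n/L^2$ in $N$;
- dyadic intervals in $u$;
- unit slabs in $V$ for $|V|\le L^3$, together with the two regions $\pm V>L^3$.

Boundary points are assigned to one cell only, so the values of $N$ in each cell are the integer points of a rational polytope. Put $\zeta=e^Vf_u(N)$.

Where $V>L^3$, the integrand of (45) is $e^{-\rho V}$, up to relative error $O(e^{-L})$. Where $V<-L^3$, it is $e^{(1-\rho)V}f_u(N)$ to the same accuracy. These exponents are $O(L^2)$ by the truncation, so both expressions have polynomial approximations as above.

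On every other cell, the gradient bound shows that $\zeta$ varies by a bounded factor. Evaluating $f_u$ at the center of the box therefore determines the order of $\zeta$ on the cell. If $\zeta\ge L$ throughout, replace $\gamma(\zeta/m)$ by $1$. Otherwise $\zeta=O(L)$, and we use

$$\gamma(\zeta/m)=\sum_{j\ge1}(-1)^{j+1}\binom mj\Big(\frac\zeta m\Big)^j.$$

The $j$-th term has modulus at most $\zeta^j/j!$, while $\gamma(\zeta/m)\asymp\min\{1,\zeta\}$. Thus $O(L)$ terms give relative error $O(e^{-L})$. We substitute sufficiently accurate polynomial approximations of $f_u$, $e^V$ and $e^{-\rho V}$.

On each cell, the summand of (45), including $P^*(N)$, has now been replaced by a rational polynomial in $(N,u)$ of size $L^{O(1)}$. We integrate it exactly in $u$ and sum it over $N$ by Barvinok's algorithm. Adding the cells gives (45) with relative error $O(e^{-L})$. Taking the logarithm and adding $\log\mathcal E$ completes the proof. ∎
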